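# Bounded and $L^2$ Harmonic Forms by Truncation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper we give an elementary proof of the main theorem of Elworthy, Li and Rosenberg [5, Theorem 2.1]. It says that a complete Riemannian manifold carrying a nonzero bounded harmonic $q$-form also carries a nonzero $L^2$ harmonic $q$-form, provided the Weitzenböck terms $\mathcal R^{q\pm1}$ are positive in a stochastic sense. We prove it in its original generality, for the Bismut–Witten Laplacian, from one observation: cutting down the length of a form lowers a certain quadratic functional.

The earlier proofs known to us all follow a method of Bakry [1]. Li [8] applied it to functions to extend Myers' theorem, it was carried over to forms in [5], and de Lima [4] adapted it to manifolds with boundary. One realizes the Laplacian on forms as a self-adjoint operator and writes the harmonic projection as the limit of its heat semigroup. One then commutes the semigroup with $d$ and $\delta$, and bounds it pointwise by the Feynman–Kac formula for forms, which involves a covariant equation along Brownian paths.

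None of these steps is needed. If there are no $L^2$ harmonic $q$-forms, every compactly supported $q$-form $\theta$ is an $L^2$ limit of forms $(d+\delta)\alpha$. Suppose for the moment that $\mathcal R^{q\pm1}\ge1$ and $|d\theta|,|\delta\theta|\le\varepsilon$. Expanding the square $\|(d+\delta)\alpha-\theta\|^2$ shows that the approximation can only improve when the components of $\alpha$ are truncated at length $\varepsilon$. So $\theta$ is $O(\varepsilon)$ as a distribution. For slowly varying cutoffs of a bounded harmonic form, $\varepsilon$ is as small as we please, and the form must vanish.

In §2 we carry this out with the truncation level $\varepsilon$ replaced by $\varepsilon u$, for a suitable positive function $u$. The argument on forms uses no semigroup, self-adjointness, spectral theorem or probability. Brownian motion appears only because the hypothesis of [5] is phrased in terms of it, and a scalar lemma shows that the integral in that hypothesis is, up to a factor of 2, the required $u$. In §3, which is not needed for the proof, we recover the estimate of [5, Lemma 2.1] and comment on one-forms.

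The ingredients have precedents. Lowering an energy by truncation goes back to Beurling and Deny [2], and Ouhabaz [9] gave criteria of this kind for the $L^\infty$ contractivity and domination of semigroups on vector-valued functions. The substitution $\alpha=u\beta$ is the classical ground state transform (see [3]), Lemma 2.2 is standard potential theory, and the cutoff of the bounded form is as in [1], [5]. Our contribution is to apply truncation directly to the approximating forms.

## 2. Truncation and $L^2$ harmonic forms

This section contains the whole proof. We fix notation, prove two lemmas, and deduce the theorem.

Let $M$ be a complete Riemannian $n$-manifold, $h$ a smooth function on $M$, and $\mu=e^{2h}\,\mathrm{dvol}$. Integrals over $M$, the pairing $(\cdot,\cdot)$ and the norm $\|\cdot\|$ refer to $\mu$, while $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are pointwise. Let $\delta$ be the formal adjoint of $d$ for $\mu$, and put $D=d+\delta$ and $\Delta=D^2$. These are used only as differential expressions.

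As in [5], a *bounded harmonic form* is a bounded $C^1$ form $\psi$ with $d\psi=\delta\psi=0$, and an *$L^2$ harmonic form* is an $L^2$ solution of $\Delta\omega=0$. We use three textbook facts.

**(a) The Weitzenböck formula.** On $p$-forms, $\Delta=\nabla^*\nabla+\mathcal R^p$ for a smooth symmetric endomorphism $\mathcal R^p$, written $\mathcal R^{h,p}$ in [5]. Thus for a compactly supported $C^2$ form $\alpha$ with homogeneous components $\alpha_p$,
$$\|D\alpha\|^2=\sum_p\int_M|\nabla\alpha_p|^2+\langle\mathcal R^p\alpha_p,\alpha_p\rangle .$$

**(b) Cutoff functions** [6]. By completeness, for each compact $K$ and each $\varepsilon>0$ there is $\chi\in C_c^\infty(M)$ with $\chi=1$ on $K$ and $|d\chi|\le\varepsilon$.

**(c) Interior regularity.** A form with $\Delta\omega=0$ in the sense of distributions is smooth. A locally bounded function $u$ has a $C^1$ representative if $\Delta u$ is locally bounded, and a $C^2$ representative if $\Delta u$ is locally Lipschitz (see [7]).

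**Definition:** A *barrier in degree $p$* is a positive $C^2$ function $u$ such that the endomorphism $A=(\Delta u)\,\mathrm{Id}+u\,\mathcal R^p$ satisfies $A\ge\mathrm{Id}$ everywhere.

For instance, if $\mathcal R^p\ge c>0$, the constant $1/c$ is a barrier. For a continuous $p$-form $f$ and $\alpha\in C_c^2\Lambda^p$, set
$$J_f(\alpha)=\int_M|\nabla\alpha|^2+\langle\mathcal R^p\alpha,\alpha\rangle-2\langle f,\alpha\rangle .$$

**Lemma 2.1.** *Let $u$ be a barrier in degree $p$, let $\varepsilon>0$, and suppose $|f|\le\varepsilon$. For every $\alpha\in C^2_c\Lambda^p$ there is $\hat\alpha\in C^2_c\Lambda^p$ with*
$$|\hat\alpha|\le2\varepsilon u,\qquad J_f(\hat\alpha)\le J_f(\alpha).$$

**Proof.** Write $\alpha=u\beta$. Since $|\nabla(u\beta)|^2=u^2|\nabla\beta|^2+\langle du,d(u|\beta|^2)\rangle$, integration by parts gives
$$J_f(u\beta)=\int_M u^2|\nabla\beta|^2+u\big(\langle A\beta,\beta\rangle-2\langle f,\beta\rangle\big).\tag{2.1}$$

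Fix a smooth function $\tau$ on $[0,\infty)$ with $\tau(t)=t$ for $t\le\varepsilon$, $0\le\tau'\le1$ and $\tau\le2\varepsilon$. Where $\beta\ne0$, write $\beta=re$ with $r=|\beta|$, and put $\hat\beta=\tau(r)e$. Elsewhere put $\hat\beta=0$. Then $\hat\beta=\beta$ on the open set $\{|\beta|<\varepsilon\}$, so $\hat\beta\in C_c^2\Lambda^p$.

At the remaining points $\varepsilon\le\tau(r)\le r$, and replacing $\beta$ by $\hat\beta$ increases neither term of the integrand in (2.1). For the first term, $|e|=1$ gives
$$|\nabla\hat\beta|^2=\tau'(r)^2|dr|^2+\tau(r)^2|\nabla e|^2\le|dr|^2+r^2|\nabla e|^2=|\nabla\beta|^2 .$$
For the second, the function $t\mapsto t^2\langle Ae,e\rangle-2t\langle f,e\rangle$ has derivative at least $2(t-\varepsilon)\ge0$ on $[\varepsilon,\infty)$. Take $\hat\alpha=u\hat\beta$. ∎

We next translate the hypothesis of [5]. Let $x_t$ be $h$-Brownian motion, the $\mu$-reversible diffusion generated by $-\frac12\Delta$. (This is the normalization of [8] and of the Feynman–Kac formula in [5].) Let $\rho_p$ be the lowest eigenvalue of $\mathcal R^p$, a locally Lipschitz function, and set
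$$w_t(x)=\mathbf E_x\,e^{-\frac12\int_0^t\rho_p(x_s)\,ds},\qquad U_p(x)=\int_0^\infty w_t(x)\,dt .$$
The function $U_p$ is denoted $\underline{\mathcal R}_p$ in [5].

**Lemma 2.2.** *If $x_t$ does not explode, $\rho_p$ is bounded below and $U_p$ is locally bounded, then $\frac12U_p$ agrees almost everywhere with a barrier in degree $p$.*

**Proof.** Put $u=\frac12U_p$, $L=\Delta+\rho_p$, and $T_tk(x)=\mathbf E_x\big[k(x_t)e^{-\frac12\int_0^t\rho_p(x_s)ds}\big]$. For $g\in C_c^\infty(M)$, Itô's formula gives $g-T_tg=\frac12\int_0^tT_sLg\,ds$. By reversibility, $\int_MT_sk=(k,w_s)$ for $k\in C_c(M)$. Integrating over $M$, we get
$$(g,1)-(g,w_t)=\frac12\int_0^t(Lg,w_s)\,ds .$$
As $t\to\infty$, the right side tends to $(Lg,u)$ by dominated convergence. So $(g,w_t)$ has a limit, which is zero because $(g,w_t)$ is integrable in $t$. Hence
$$\Delta u=1-\rho_pu$$
as distributions. By (c), applied twice, we may take $u$ to be $C^2$.

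Clearly $u\ge0$. At a zero of $u$ the equation would give $\Delta u=1$, whereas $\Delta u\le0$ at a minimum. Thus $u>0$, and $A\ge(\Delta u+\rho_pu)\,\mathrm{Id}=\mathrm{Id}$. ∎

**Theorem 2.1.** *Suppose that $M$ has barriers $u_\pm$ in degrees $q\pm1$. If $M$ carries a nonzero bounded harmonic $q$-form, then it carries a nonzero $L^2$ harmonic $q$-form.*

**Proof.** Assume that every $L^2$ harmonic $q$-form vanishes. By (c), an $L^2$ $q$-form orthogonal to $\Delta C_c^\infty\Lambda^q$ is harmonic, so $\Delta C_c^\infty\Lambda^q$ is dense in $L^2\Lambda^q$. Since $\Delta\gamma=D(d\gamma+\delta\gamma)$, every $L^2$ $q$-form is an $L^2$ limit of forms $D(\alpha_++\alpha_-)$ with $\alpha_\pm\in C_c^2\Lambda^{q\pm1}$.

Let $\psi$ be a bounded harmonic $q$-form, scaled so that $|\psi|\le1$. Fix $\phi\in C_c^\infty\Lambda^q$ and $\varepsilon>0$. Take $\chi$ from (b) with $K=\operatorname{supp}\phi$, and put $\theta=\chi\psi$. Both $d\theta=d\chi\wedge\psi$ and $\delta\theta=-\iota_{\nabla\chi}\psi$ have length at most $\varepsilon$. By (a),
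$$\|D(\alpha_++\alpha_-)-\theta\|^2=J_{d\theta}(\alpha_+)+J_{\delta\theta}(\alpha_-)+\|\theta\|^2.\tag{2.2}$$

Choose $\alpha_\pm^k$ for which the left side tends to zero. By Lemma 2.1, it still tends to zero when $\alpha_\pm^k$ are replaced by $\hat\alpha^k_\pm$, which satisfy $|\hat\alpha^k_\pm|\le2\varepsilon u_\pm$. Therefore
$$|(\psi,\phi)|=|(\theta,\phi)|=\lim_{k\to\infty}\big|(\hat\alpha^k_+,d\phi)+(\hat\alpha^k_-,\delta\phi)\big|\le2\varepsilon\int_M\big(u_+|d\phi|+u_-|\delta\phi|\big).$$
The last integral is finite and independent of $\varepsilon$. So $(\psi,\phi)=0$ for all $\phi$, and $\psi=0$. ∎

Lemma 2.2 with $p=q\pm1$ now gives the theorem of Elworthy, Li and Rosenberg.

**Corollary 2.1** ([5, Theorem 2.1]). *Let $2\le q\le n-2$. Suppose that $h$-Brownian motion has infinite lifetime, that $\mathcal R^{q\pm1}$ are bounded below, and that $U_{q\pm1}$ are bounded on compact sets. If $M$ carries a nonzero bounded harmonic $q$-form, then it carries a nonzero $L^2$ harmonic $q$-form.*

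**Remarks:** (1) Non-explosion and the lower curvature bounds enter only through Lemma 2.2. Theorem 2.1 assumes neither.

(2) For covers of compact manifolds, Lemma 2.2 can be skipped. Suppose the metric and $h$ are lifted from a compact connected manifold on which $\Delta+\rho_p$ has lowest eigenvalue $\lambda>0$, with positive eigenfunction $v$. This is the spectral form of the strong stochastic positivity assumed in the applications in [5]. The lift of $v/(\lambda\min v)$ is then a barrier, and the proof involves no probability at all.

## 3. Remarks on the harmonic projection and on one-forms

Truncation also yields the estimate obtained from the heat semigroup in [5]. Let $H$ be the orthogonal projection onto the $L^2$ harmonic $q$-forms. In this section we use the standard fact that $L^2$ harmonic forms on a complete manifold are closed and coclosed.

**Proposition 3.1.** *Let $u_\pm$ be barriers in degrees $q\pm1$. For $\theta\in C_c^1\Lambda^q$ and $\phi\in C_c^\infty\Lambda^q$,*
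$$|(\theta-H\theta,\phi)|\le|d\theta|_\infty\int_Mu_+|d\phi|+|\delta\theta|_\infty\int_Mu_-|\delta\phi| .$$

**Proof.** The form $\theta-H\theta$ lies in the closure of $\Delta C_c^\infty\Lambda^q$ and has the same differential and codifferential as $\theta$. So we may use it in place of $\theta$ in (2.2). Truncate $\alpha_+^k$ using any $\varepsilon_+>|d\theta|_\infty$, and $\alpha_-^k$ using any $\varepsilon_->|\delta\theta|_\infty$. In Lemma 2.1 we may choose $\tau\le c\,\varepsilon$ for any $c>1$. As before, we obtain
$$|(\theta-H\theta,\phi)|\le c\,\varepsilon_+\int_Mu_+|d\phi|+c\,\varepsilon_-\int_Mu_-|\delta\phi| .$$
Now let $c$ and $\varepsilon_\pm$ decrease to their lower bounds. ∎

With $u_\pm=\frac12U_{q\pm1}$, this implies [5, Lemma 2.1] with the same constants.

The arXiv version of [5] also states a variant for $q=1$, its Theorem 2.2, in which transience of $h$-Brownian motion replaces the condition in degree zero. We have not treated this variant, because it needs a further hypothesis.

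**Example:** Let $M=\mathbf R\times S^3$ with the product metric, and let $e^{2h}=1+e^x$, where $x$ is the coordinate on $\mathbf R$. The unweighted Weitzenböck term on two-forms is $2\,\mathrm{Id}$, and $0<2h''\le\frac14$. Hence $\mathcal R^2\ge\frac74$ and $U_2$ is bounded. The drift $h'$ is bounded, so there is no explosion. The diffusion is transient because $\int_0^\infty e^{-2h}dx<\infty$. The one-form $e^{-2h}dx$ is bounded, closed and coclosed.

Nevertheless every $L^2$ harmonic one-form vanishes. Since $M$ is simply connected, such a form is $df$ with $\Delta f=0$. The average $f_0(x)$ of $f$ over $\{x\}\times S^3$ is harmonic and has finite energy. Thus $f_0'=ae^{-2h}$ for a constant $a$, and $a=0$ because $\int_{-\infty}^0e^{-2h}dx=\infty$. By the Poincaré inequality on $S^3$, the harmonic function $f-f_0$ lies in $L^2$. It is therefore constant, and $df=0$.

The weight here is not lifted from a compact manifold, so the example does not contradict the statements about universal covers in [5].
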